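\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\ord}{\mathcal O}
\newcommand{\vk}{\varkappa}
\newcommand{\rr}{\mathsf r}
\newcommand{\cc}{\mathsf c}
\newcommand{\MM}{\mathsf M}
\newcommand{\ww}{\mathsf w}
\newcommand{\ol}{\overline}
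\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Maxwell-Bloch equations without spectral broadening:\\ uniform elliptic asymptotics at both edges of the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an input pulse entering a long two-level laser amplifier. Kotlyarov and Minakov described the first finitely many pulses that form behind the light cone $x=t$, and the small oscillations in the sectors $\sigma\le x/t\le1-\sigma$. We find the asymptotics in the whole region between these two. A single formula in Jacobi elliptic functions holds uniformly as $x/t\to1$. It covers the first pulse, trains of arbitrarily many pulses, a modulated cnoidal wave and its decay into harmonic oscillations. The hypotheses are weaker than before and allow a step front. In the layer where the wave is fully nonlinear, it suffices to assume that the input behaves like a power of $t$ at $t=0$.

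The same formula holds as $x/t\to0$ when the reflection coefficient has a zero of finite order at the origin. In particular, such non-generic pulses drive the amplifier to its ground state, whatever their discrete spectrum.

\medskip\noindent Keywords: Maxwell-Bloch equations, laser amplifier, Riemann-Hilbert problem, cnoidal wave, uniform asymptotics
\end{abstract}

\tableofcontents

\section{Introduction and results}

For an infinitely narrow spectral line the Maxwell-Bloch (MB) equations read
\begin{equation}\label{MB}
\E_t+\E_x=\rho,\qquad \rho_t=\N\E,\qquad \N_t=-\Re(\ol\E\rho).
\end{equation}
The complex functions $\E$ and $\rho$ are the envelope of the field and the polarisation, and the real function $\N$ is the population inversion. An amplifier that occupies $x\ge0$ and receives an input pulse $\E_1$ corresponds to the conditions
\begin{equation}\label{IBC}
\E(t,0)=\E_1(t),\qquad \E(0,x)=\rho(0,x)=0,\qquad \N(0,x)=1.
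\end{equation}
Nothing happens for $t\le x$. Inside the light cone we use the variables
\[
\tau=t-x,\qquad \xi=2\sqrt{x\tau},\qquad k_0=\frac12\sqrt{\frac x\tau},\qquad\text{so that}\qquad \xi=4k_0\tau,\quad x=k_0\xi .
\]

The inverse scattering method for the MB equations goes back to \cite{AKN}. The amplifier was studied by Manakov \cite{Man} and by Manakov and Novokshenov \cite{MN}. Kotlyarov and Minakov \cite{KM} obtained rigorous asymptotics in two regions. If the reflection coefficient decays like $k^{-m}$, $m\ge2$, their Theorem 1.1 covers the layer $\xi\le m\ln x+C\ln\ln x$, which contains a bounded number of $\sech$-shaped pulses. Their Theorem 1.2 covers the sectors $\sigma\le x/t\le1-\sigma$, where $\xi$ is of order $x$. The range between $m\ln x+C\ln\ln x$ and $o(x)$, in which the medium actually passes to its ground state, is not treated there.

The opposite edge $x/t\to0$ was studied by Li and Miller \cite{LM}, for Schwartz pulses with neither eigenvalues nor spectral singularities. They obtained Painlev\'e III asymptotics and proved that the unstable medium decays under the generic condition that the reflection coefficient is nonzero at the origin. To our knowledge, the decay at a fixed $x>0$ has not been proved when this condition fails.

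Elliptic transition regimes are known in related problems. Kamchatnov \cite{Kam} derived a cnoidal wave behind a sine-Gordon instability front from Whitham theory; his modulation law has the form \eqref{hat} below, with a free constant in place of $L$. Rigorous results include those of Bothner, Deift, Its and Krasovsky \cite{BDIK} on the sine-kernel determinant. The closest to ours is the work of Miyahara and Yattselev \cite{MY} on the sinh-Gordon Painlev\'e III equation, where the same elliptic integrals occur. There the logarithmic cascades, the elliptic regime and the trigonometric regime are described by separate theorems, with gaps between their ranges.

Our aim is one formula for the problem \eqref{MB}, \eqref{IBC} that is uniform through all these regimes. We use the steepest descent method \cite{DZ} with a $g$-function \cite{DVZ}. Hermite parametrices of fixed degree appear in \cite{KM}, and orthogonal polynomial parametrices of growing degree in \cite{BLM,BBLP}. Here we choose the $g$-function so that one Hermite parametrix, of unrestricted degree, covers the whole band. We then bound the elliptic parametrix by the maximum principle, which works equally well when the band or the gap closes.

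\subsection*{Formulation of results.}

Let $a(k)$, $b(k)$ be the spectral functions of $\E_1$ (see Section \ref{s2}) and let $r=b/a$ be the reflection coefficient. Each of the three theorems uses one of the following assumptions.

\begin{Assumption}\label{A1}
$\int_0^\infty(1+t)|\E_1|\,dt<\infty$, and for some $m\ge1$ one has $|r(k)|\asymp|k|^{-m}$ as $k\to\infty$, $\Im k\ge0$. If $m<2$, then in addition $r(k)=C_\pm|k|^{-m}+\ord(k^{-2})$ as $k\to\pm\infty$.
\end{Assumption}
\begin{Assumption}\label{A2}
$\E_1$ is locally integrable, and $\E_1(t)=c_1t^{m-1}(1+o(1))$ as $t\to+0$ for some $m>0$ and $c_1\ne0$.
\end{Assumption}
\begin{Assumption}\label{A3}
$\int_0^\infty(1+t^4)|\E_1|\,dt<\infty$, and for some $m\ge1$ one has $|r(k)|\asymp|k|^{m}$ as $k\to0$, $\Im k\ge0$.
\end{Assumption}

\begin{rem}
For $m\ge2$, Assumption \ref{A1} is the weaker of the two hypotheses of \cite[Theorem 1.1]{KM}. The value $m=1$ admits step fronts, for instance $\E_1(0)\neq0$ with $t\E_1,\E_1,\E_1',\E_1''\in L^1$. Assumption \ref{A3} holds if all moments of $|\E_1|$ are finite and $b$ has a zero of finite order at $k=0$. In particular it holds for every nonzero compactly supported pulse with $r(0)=0$. For real pulses $r(0)=\tan(\frac12\int\E_1dt)$, so the last condition says that the area is a multiple of $2\pi$.
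\end{rem}

For an elliptic modulus $\vk=\sin\beta$, $0\le\beta\le\pi/2$, put $\vk'=\cos\beta$. Let $K=K(\vk)$ and $K'=K(\vk')$ be the complete elliptic integrals of the first kind, and let
\[
A(\vk)=\int_0^{\beta}\sqrt{\vk^2-\sin^2p}\;dp .
\]
We recall \cite[Chapter 19]{DLMF} that $A(1)=1$ and
\begin{equation}\label{ell}
\frac{dA}{d\vk}=\vk K,\quad \frac{dK}{d\vk}=\frac{A(\vk)}{\vk\vk'^2},\quad A(\vk)K'+A(\vk')K=\frac\pi2,\quad \frac\pi2\le K\le\ln\frac1{\vk'}+C .
\end{equation}
In particular $A(\vk)\asymp\vk^2$, and $A(\vk)\sim\pi\vk^2/4$ as $\vk\to0$.

The asymptotic formulae are built from $\xi\ge1$, a large number $L$, and a function $\rr(z)$ whose modulus is of order $e^{-L}$. If $\xi\le L$, set $n=0$. Otherwise define $\hat\vk\in(0,1)$ by
\begin{equation}\label{hat}
\xi A(\hat\vk)=L,
\end{equation}
and let $n$ be an integer nearest to $\hat n=\xi A(\hat\vk')/\pi$. In both cases define the modulus $\vk=\sin\beta\in(0,1]$ by
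\begin{equation}\label{quant}
\xi A(\vk')=\pi n .
\end{equation}
For $n\ge1$ put $\lambda_n=n!\,e^nn^{-n}(2\pi n)^{-1/2}$ and $d\mu=(\sin^2p-\vk^2)^{-1/2}dp$, and define the phases
\begin{equation}\label{phases}
\Theta=\xi-K+\frac1\pi\int_\beta^{\pi-\beta}\ln|\lambda_n\rr(e^{ip})|\,d\mu,\qquad
\gamma=-\frac1\pi\Re\int_\beta^{\pi-\beta}e^{ip}\ln\rr(e^{ip})\,d\mu .
\end{equation}
For $n=0$ we have $\vk=1$, and we put
\begin{equation}\label{phases0}
\Theta=\xi+\ln|\rr(i)|-\tfrac12\ln(8\pi\xi),\qquad\gamma=\arg\rr(i).
\end{equation}
The Jacobi functions below have modulus $\vk$. For $\vk=1$ they are $\cn=\dn=\sech$ and $\sn=\tanh$.

\begin{thm}[Near the light cone]\label{T1}
Let Assumption \ref{A1} hold. Put $L=-\ln|r(ik_0)|=m\ln k_0+\ord(1)$ and
\[
\rr(z)=\frac{r(k_0z)}{\delta(k_0z)^{2}},\qquad
\delta(k)=\exp\Big(\frac1{2\pi i}\int_{\mathbb R\setminus[-k_0,k_0]}\frac{\ln(1+|r(v)|^2)}{v-k}\,dv\Big).
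\]
Then as $k_0\to\infty$, that is, as $x/t\to1$, uniformly in $\xi\ge1$,
\begin{align}
\E(t,x)&=4k_0\vk e^{i\gamma}\big(\cn\Theta+\ord(L^{-1})\big),\label{asE}\\
\rho(t,x)&=-2\vk e^{i\gamma}\big(\sn\Theta\,\dn\Theta+\ord(L^{-1})\big),\label{asrho}\\
\N(t,x)&=-1+2\vk^2\big(\sn^2\Theta+\ord(L^{-1})\big).\label{asN}
\end{align}
If $\E_1$ is not continuous, \eqref{asE} is asserted when $\tau$ is a Lebesgue point of $\E_1$.
\end{thm}

\begin{rem}
Thus there is $\sigma>0$ such that \eqref{asE}--\eqref{asN} hold, with one constant in the error terms, in the whole region $x+\frac1{4x}\le t\le(1+\sigma)x$. This region overlaps the sectors of \cite[Theorem 1.2]{KM}. The errors are relative to the amplitude, which may be arbitrarily small. The remaining strip $\xi<1$ belongs to the linear regime ahead of the first pulse; there \cite[Theorem 1.1, I--III]{KM} gives finer information under its hypotheses.
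\end{rem}

\begin{rem}
The integer $n$ counts the pulses. For fixed $n\ge1$ one has $\vk'^2\sim4n/\xi$ and
\[
\Theta-2(n-1)K=\xi-L-(n-\tfrac12)\ln(4\xi)+\ln\frac{(n-1)!}{\sqrt{2\pi}}+o(1).
\]
This is the phase $\Theta_{n-1}$ of \cite[Theorem 1.1, IV]{KM}. The error $(\ln x)^{-1/2}$ of that theorem is improved to $(\ln x)^{-1}$.

At the other end, take $\rr$ constant, fix $\nu=L/\pi$ and let $\xi\to\infty$. Then $4k_0\vk\sim4\sqrt{k_0\nu/\tau}$ and $\pi\Theta/(2K)=\xi-\nu\ln(4\xi/\nu)-\nu-\pi/2+o(1)$. This is the phase in \cite[Theorem 1.2]{KM} with $\arg\Gamma(i\nu)$ replaced by its Stirling approximation. That approximation is off by about $1/(12\nu)$, so we do not expect the order $L^{-1}$ in \eqref{asE} to be improvable.
\end{rem}

The modulus is bounded away from zero when $\xi=\ord(\ln x)$. In this fully nonlinear layer no spectral hypothesis, smoothness or decay is needed.

\begin{thm}[The nonlinear layer]\label{T2}
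Let Assumption \ref{A2} hold and fix $\sigma\in(0,1)$. Take for $\rr$ the constant $\rr_0=\frac12c_1\Gamma(m)(2k_0)^{-m}$ and put $L=-\ln|\rr_0|$, so that $\gamma=\arg c_1$. Let $x\to\infty$.
\begin{enumerate}[I.]
\item Uniformly in $1\le\xi\le\sigma^{-1}\ln x$, formulae \eqref{asE}--\eqref{asN} hold with $o(1)$ in place of $\ord(L^{-1})$.
\item Uniformly in $(1+\sigma)m\ln x\le\xi\le\sigma^{-1}\ln x$, they also hold with $\vk$ replaced by the solution $\hat\vk$ of \eqref{hat} and with $\Theta=\xi-K(\hat\vk)-\frac2\pi K(\hat\vk')L$.
\end{enumerate}
\end{thm}

\begin{thm}[Near the boundary]\label{T3}
Let Assumption \ref{A3} hold. Put $L=-\ln|r(ik_0)|=m\ln(1/k_0)+\ord(1)$ and
\[
\rr(z)=(abG^2)(k_0z),\qquad G(k)=\exp\Big(\frac1{2\pi i}\int_{-k_0}^{k_0}\frac{\ln(1+|r(v)|^2)}{v-k}\,dv\Big).
\]
Then as $k_0\to0$, that is, as $x/t\to0$, formulae \eqref{asE}--\eqref{asN} hold uniformly in $\xi\ge1$, with $\E(t,x)-\E_1(t-x)$ on the left-hand side of \eqref{asE}.
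\end{thm}

\begin{cor}\label{C1}
Under Assumption \ref{A3}, for every fixed $x>0$ and $t\to\infty$,
\[
\N=-1+\ord\big(t^{-1/2}\ln t\big),\qquad
\E-\E_1(t-x)=2\sqrt{m/\pi}\;x^{1/4}t^{-3/4}\sqrt{\ln t}\;e^{i\gamma}\big(\cn\Theta+o(1)\big).
\]
\end{cor}

\begin{rem}
We do not treat reflection coefficients that vanish faster than every power, at infinity or at the origin. In particular, the behaviour near the light cone for an input that is flat at $t=0$ remains open.
\end{rem}

Section \ref{s2} constructs the Riemann-Hilbert (RH) problem. Section \ref{s3} analyses a model problem that is common to all three theorems. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s4}, and Theorem \ref{T3} in Section \ref{s5}. The Appendix contains an estimate for Hermite functions.

\paragraph{Notations.} We write $f^*(k)=\ol{f(\ol k)}$, and $U^*$ for the mirror image of a set $U$ in the real axis. The Pauli matrices are $\sigma_j$, and $\Lambda=i\sigma_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The columns of a matrix $M$ are $M_{[1]},M_{[2]}$. A matrix function is called \emph{symmetric} if $\det M=1$ and $M(\ol k)^\dagger M(k)=I$. We usually define such a function for $\Im k>0$ only and extend it by this rule. The real axis and the upper unit semicircle are oriented from left to right, and $+$ refers to the left side of a contour. The positive constants $c,C$ do not depend on $t,x$.

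\section{Basic solutions of the Ablowitz-Kaup-Newell-Segur equations}\label{s2}

\subsection*{Lax pair and Jost solutions.}
We take $(\tau,x)$ as independent variables and put
\[
H=\frac12\mat0\E{-\ol\E}0,\qquad F=\mat\N\rho{\ol\rho}{-\N},\qquad\theta=k\tau-\frac x{4k}.
\]
The problem \eqref{MB}, \eqref{IBC} becomes
\[
\E=\E_1(\tau)+\int_0^x\rho\,dx',\qquad F_\tau=[F,H],\qquad F|_{\tau=0}=\sigma_3 .
\]
The equation for $F$ rotates a unit vector, so two fields $\E,\tilde\E$ produce polarisations that differ by at most $\int_0^\tau|\E-\tilde\E|d\tau'$. Hence Picard iteration gives a unique global solution for every locally integrable $\E_1$ (cf.\ \cite[Appendix B]{KM}). Its value at $(\tau,x)$ depends only on $\E_1|_{[0,\tau]}$.

Define $\Psi(\tau,x;k)$ and $W(\tau,x;k)$ by
\begin{equation}\label{Lax}
\Psi_\tau=-(ik\sigma_3+H)\Psi,\quad\Psi|_{\tau=0}=I;\qquad W_x=\frac{i}{4k}FW,\quad W|_{x=0}=I .
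\end{equation}
Since $H_x=\frac14[\sigma_3,F]$, the matrix $\Psi_x-\frac i{4k}(F\Psi-\Psi\sigma_3)$ solves the $\tau$-equation and vanishes at $\tau=0$. So it vanishes identically, and
\begin{equation}\label{Z}
Z:=\Psi(\tau,x;k)\,e^{ix\sigma_3/(4k)}=W(\tau,x;k)\,\Psi(\tau,0;k).
\end{equation}
The matrix $\Psi$ is entire in $k$, and $F=\Psi\sigma_3\Psi^{-1}$ at $k=0$. The matrix $W$ is entire in $1/k$, and $W=I+\frac i{4k}\int_0^xF\,dx'+\ord(k^{-2})$.

Let now $\E_1\in L^1$. Let $\Phi(\tau;k)$ solve the $\tau$-equation at $x=0$, with $\Phi e^{ik\tau\sigma_3}\to I$ as $\tau\to\infty$. The spectral functions are defined by $\Phi(0;k)=\left(\begin{smallmatrix}a^*&b\\-b^*&a\end{smallmatrix}\right)$. The vector $(\phi_1,\phi_2)^T=\Phi_{[2]}e^{-ik\tau}$ solves
\begin{equation}\label{Volt}
\phi_1(\tau)=\frac12\int_\tau^\infty\E_1(v)e^{2ik(v-\tau)}\phi_2(v)\,dv,\qquad
\phi_2(\tau)=1-\frac12\int_\tau^\infty\ol{\E_1(v)}\phi_1(v)\,dv .
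\end{equation}
Thus $a$ and $b$ are analytic for $\Im k>0$, bounded and continuous for $\Im k\ge0$, and $(a,b)\to(1,0)$ at infinity. On the real line $|a|^2+|b|^2=1$. The Neumann series of \eqref{Volt} shows that $a-1$ and $b$ have the form $\int_0^\infty h(v)e^{2ikv}dv$. If $\E_1$ is supported in $[0,T]$, so is $h$. Moreover, $\int(1+v)|h|\,dv$ is bounded in terms of $\int(1+v)|\E_1|\,dv$.

\subsection*{Riemann-Hilbert problem.}
As in \cite{KM,LM}, we define a symmetric matrix, with a jump on a circle, by
\begin{equation}\label{M}
M=Ze^{i\theta\sigma_3}\quad(|k|<k_0),\qquad M=Z\mat1r01e^{i\theta\sigma_3}\quad(|k|>k_0,\ \Im k>0).
\end{equation}

\begin{lemma}\label{LM}
The matrix $M$ is analytic in $|k|<k_0$, and $F=M(0)\sigma_3M(0)^{-1}$. Suppose that $a(k)\ne0$ for $|k|\ge k_0$, $\Im k\ge0$. Then $M$ is bounded and analytic off the circle $|k|=k_0$ and the real rays $|k|>k_0$. It satisfies $M_+=M_-J$, where
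\[
J=\mat1{re^{-2i\theta}}01\ \text{ on the upper semicircle},\qquad
J=\mat1{re^{-2i\theta}}{\ol re^{2i\theta}}{1+|r|^2}\ \text{ on the rays}.
\]
As $k\to i\infty$ we have $M\to I$, and $-4ikM_{12}\to\E$ if $\tau$ is a Lebesgue point of $\E_1$.
\end{lemma}
\begin{proof}
Inside the circle $M=\Psi e^{ik\tau\sigma_3}$. Outside, by \eqref{Z},
\[
M_{[1]}=\Psi_{[1]}e^{ik\tau},\qquad M_{[2]}=a^{-1}e^{ix/(4k)}\,W\,(\phi_1,\phi_2)^T .
\]
This gives analyticity, boundedness and the normalisation. The jumps follow from \eqref{M}. Finally $-4ikW_{12}\to\int_0^x\rho\,dx'$, and $-4ik\phi_1\to\E_1(\tau)$ by \eqref{Volt}.
\end{proof}

\subsection*{Splitting off the tail of the pulse.}
The next lemma provides matrices that can replace $M$ for large $k$ and have no poles.

\begin{lemma}\label{Ltail}
Let $0\le T\le\tau$, and let $\varepsilon=\int_T^\infty|\E_1|\,dv$ be smaller than a suitable absolute constant. Denote by $b_T$ the function $b$ of the pulse $\E_1\mathbf 1_{[0,T]}$. There is a unimodular matrix
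\[
X_0(k)=\mat{*}{b}{-b_T^*/\tilde a}{a},\qquad\tilde a=1+\ord(\varepsilon),
\]
analytic for $\Im k>0$ and continuous for $\Im k\ge0$, such that the symmetric matrices
\[
M^T=ZX_0e^{i\theta\sigma_3}\quad(\Im k>0),\qquad M^\infty=We^{-ix\sigma_3/(4k)}
\]
satisfy $(M_-^T)^{-1}M^T_+=I+\ord(\varepsilon)$ on $\mathbb R\setminus\{0\}$ and $(M^\infty)^{-1}M^T=I+\ord(\varepsilon)$ on $|k|=5x$. As $k\to\infty$, we have $M^\infty\to I$ and $-4ikM^\infty_{12}\to\E-\E_1(\tau)$.
\end{lemma}
\begin{proof}
By \eqref{Volt}, $\tilde a:=\phi_2(T)=1+\ord(\varepsilon)$. Let $X(v;k)$ be the solution of the $\tau$-equation at $x=0$ with $X_{[2]}=\Phi_{[2]}$ and $X_{[1]}(T)=(e^{-ikT}/\tilde a,0)^T$. Then $\det X=1$, and $X_0=X(0;k)$ has the stated form. The Volterra equations for the two columns give $X(v)e^{ikv\sigma_3}=I+\ord(\varepsilon)$ for $v\ge T$ and $\Im k\ge0$.

For real $k$ the matrix $X^\dagger X$ does not depend on $v$, so it equals $I+\ord(\varepsilon)$. The jump of $M^T$ is $e^{-i\theta\sigma_3}X^\dagger Xe^{i\theta\sigma_3}$. By \eqref{Z},
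\[
(M^\infty)^{-1}M^T=e^{ix\sigma_3/(4k)}\,X(\tau)e^{ik\tau\sigma_3}\,e^{-ix\sigma_3/(4k)},
\]
and the outer factors are bounded on $|k|=5x$. The last claim follows from the expansion of $W$.
\end{proof}

\section{Model Riemann-Hilbert problem}\label{s3}

From now on $k=k_0z$, so that $\theta=\frac\xi4(z-z^{-1})$. In the upper half-plane we write
\[
z=e^{w},\qquad w=q+ip,\qquad 0\le p\le\pi,\qquad\hat p=\min(p,\pi-p).
\]
In this section $\xi\ge1$ is arbitrary, $L$ is large, and $n,\vk,\beta$ are given by \eqref{hat}, \eqref{quant}.

\begin{lemma}\label{Lpar}
The modulus $\vk$ is well defined. If $n=0$, then $\xi\le L+\frac12\ln L+C$. If $n\ge1$, then
\[
|\xi A(\vk)-L|\le\ln(1/\vk')+C,\qquad\xi A(\vk)=L(1+o(1)),\qquad\xi\vk^2\asymp L,\qquad\xi\vk'^2\asymp n .
\]
In all cases $\xi\vk^2\ge c$.
\end{lemma}
\begin{proof}
We may assume $\xi>L$. By \eqref{ell}, $\xi-\pi\hat n\ge c\xi\hat\vk^2\ge cL$, so \eqref{quant} has a solution. Regard $n$ in \eqref{quant} as a continuous variable. Then $\xi\vk'^2\asymp n$ and
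\[
\Big|\frac{d}{dn}\,\xi A(\vk)\Big|=\frac{\pi K}{K'}\le2K\le\ln\frac\xi n+C .
\]
We integrate between $\hat n$ and $n$, over a length at most $\frac12$. For $n=0$ this gives $\xi-L\le\frac12\ln\xi+C$. For $n\ge1$ it gives the first inequality. The right-hand side of that inequality is bounded if $\vk\le\frac12$. If $\vk>\frac12$, it is $\ord(\ln\xi)$ while $\xi A(\vk)\asymp\xi$. The remaining claims follow.
\end{proof}

\subsection{Phase function}
Let $B=\{e^{ip}:\beta\le p\le\pi-\beta\}$ be the \emph{band}, and let
\[
U=\{z:\ \hat p>\beta/2,\ |q|<\hat p/4\}
\]
be a neighbourhood of it. Define
\[
R(z)=\sqrt{z^4-2z^2\cos2\beta+1},\qquad g(z)=\frac\xi4\int_1^z\frac{R(v)}{v^2}\,dv,
\]
where $R$ is analytic off $B\cup B^*$ and positive on $\mathbb R$. The integrand has no residues at $0$ and $\infty$. Its period around $B$ or $B^*$ is $\pm2\xi A(\vk')=\pm2\pi n$. So $e^{i(g-\theta)}$ is single-valued and analytic off $B\cup B^*$, including at $0$ and $\infty$. For $|z|>1$ we integrate within $|z|>1$. If $n=0$, then $g=\theta$.

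The function $\Im g$ is invariant under $z\mapsto-\ol z$. In the half-strip $\Pi=\{q>0,\ 0<p<\pi/2\}$,
\begin{equation}\label{dg}
\frac{dg}{dw}=\frac\xi2\varpi,\qquad\varpi=\sqrt{\vk^2+\sinh^2w},\qquad0<\arg\varpi<\frac\pi2 .
\end{equation}

\begin{lemma}\label{Lg}
\begin{enumerate}[(a)]
\item For $|z|=1$ and $\hat p\le\beta/2$ we have $2\Im g\le\min(\xi\hat p,(1-c)L)$.
\item For $\hat p\le q$ we have $\Im g\ge c\xi\hat p\,(\vk+\sinh q)$. Consequently $\int e^{-\Im g}|dz|\le C/(\xi\vk)\le C\vk$ on each of the curves $\hat p=q$ and $\hat p=\min(q,\pi/4)$.
\item For $|z|\ge2$ we have $g-\theta=-\pi n/2+\ord(\xi/z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On these arcs $2\Im g=\xi\int_0^{\hat p}\sqrt{\vk^2-\sin^2v}\,dv\le(1-c)\xi A(\vk)$. Now use Lemma \ref{Lpar}.

(b) In $\Pi$ we have $\partial_p\Im g=\frac\xi2\Re\varpi>0$. For $p\le\min(q,\pi/4)$ the ratio $\tan p/\tanh q$ is bounded, so $\arg\sinh w\le\pi/2-c$. Hence $\Re\varpi\ge c(\vk+\sinh q)$ there, and we integrate in $p$.

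(c) We have $g'-\theta'=\ord(\xi z^{-2})$. The limit of $g-\theta$ at infinity is real. On the ray $p=\pi/2$, $q>0$, we have $\Re\theta=0$ and $\Re g=-\frac12\xi A(\vk')$.
\end{proof}

The following proposition is the core of the paper.

\begin{prop}\label{P}
Fix $C_0$. Let $\rr$ be analytic near $\ol U$, with $\big|\ln|\rr|+L\big|\le C_0$ on $\ol U$. Let $\Sigma_0$ be the part of the unit circle in $U\cup U^*$. Let $\Sigma_1=\Sigma_1^*$ be a contour in $\{|z|\ge1\}\setminus(U\cup U^*)$, whose unbounded parts lie in $|\arg(\pm z)|\le\pi/4$. Suppose that it consists of at most $C_0$ pieces of rays from the origin, of circles centred at the origin, and of the curve $q=\hat p$ and its mirror image.

Let $\MM(z)$ be bounded, symmetric and analytic off $\Sigma_0\cup\Sigma_1$, with $\MM\to I$ as $z\to i\infty$. Suppose that
\[
\MM_+=\MM_-\mat1{\rr e^{-2i\theta}}01\ \text{ on }\Sigma_0\cap U,\qquad\MM_+=\MM_-J\ \text{ on }\Sigma_1,
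\]
and that $\ww=e^{i(\theta-g)\sigma_3}(J-I)e^{-i(\theta-g)\sigma_3}$ satisfies
\begin{equation}\label{small}
\|\ww\|_{L^\infty}\le C_0/L,\qquad\|\ww\|_{L^1}\le C_0\vk/L .
\end{equation}
Then, for $L\ge L_0(C_0)$ and with error constants depending only on $C_0$,
\[
-i\lim_{z\to i\infty}z\MM_{12}=\vk e^{i\gamma}\big(\cn\Theta+\ord(L^{-1})\big),
\]
and the entries $(1,2)$ and $(1,1)$ of $\MM(0)\sigma_3\MM(0)^{-1}$ equal the right-hand sides of \eqref{asrho} and \eqref{asN}.
\end{prop}

The proof occupies the rest of the section. Until Section \ref{s35} we assume $n\ge1$, and we put
\[
\cc(z)=\lambda_ne^{\xi A(\vk)}\rr(z),\qquad\Delta=\xi A(\vk)-L .
\]
By Stirling's formula and Lemma \ref{Lpar},
\begin{equation}\label{cbound}
\ln|\cc|=\Delta+\ord(1)\ \text{ on }\ol U,\qquad|\Delta|\le\ln(1/\vk')+C .
\end{equation}

\subsection{Global parametrix}

\begin{lemma}\label{Lglob}
There is a symmetric matrix $P$, analytic off $B\cup B^*$ and with at most fourth-root singularities at the endpoints, that has the following properties.
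\begin{enumerate}[(a)]
\item $P_+=P_-\left(\begin{smallmatrix}0&\cc\\-1/\cc&0\end{smallmatrix}\right)$ on $B$.
\item The matrix $M_{glob}=Pe^{i(\theta-g)\sigma_3}$ tends to $I$ at infinity, and $-i\lim z(M_{glob})_{12}=\vk e^{i\gamma}\cn\Theta$. The first row of $M_{glob}(0)\sigma_3M_{glob}(0)^{-1}$ is $(-1+2\vk^2\sn^2\Theta,\ -2\vk e^{i\gamma}\sn\Theta\dn\Theta)$.
\item $\|P\|\le C$ outside $U\cup U^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\it Step 1: constant jump.} Put
\[
P_0=e^{-\alpha\Lambda},\qquad\alpha=\frac1{4i}\ln\frac{z^2-e^{-2i\beta}}{z^2-e^{2i\beta}},\qquad\alpha(\infty)=0 .
\]
On $B$ we have $\alpha_+-\alpha_-=-\pi/2$, so $P_{0+}=P_{0-}\Lambda$. Also
\[
R\,P_0\sigma_3P_0^{-1}=(z^2-\cos2\beta)\sigma_3+\sin2\beta\,\sigma_1 .
\]

{\it Step 2: the cnoidal flow.} We use the classical description of a finite-gap potential by a commuting matrix polynomial. For real $y$ let
\[
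u=\vk\cn(y-K),\qquad\rho_0=-2\vk\sn(y-K)\dn(y-K),\qquad N_0=2\vk^2\sn^2(y-K)-1 .
\]
These functions satisfy $u'=\rho_0/2$, $\rho_0'=2uN_0$ and $N_0'=-2u\rho_0$. Equivalently, $\mathcal Q_y=[\mathcal U,\mathcal Q]$ for
\[
\mathcal U=-\tfrac{iz}2\sigma_3-u\Lambda,\qquad\mathcal Q=(z^2+N_0)\sigma_3+\rho_0\sigma_1-2izu\Lambda .
\]
Let $\mathcal T_y=\mathcal U\mathcal T$ with $\mathcal T|_{y=0}=I$. The matrix $\mathcal T$ is entire in $z$ and symmetric. By Step 1, $\mathcal Q|_{y=0}=RP_0\sigma_3P_0^{-1}$, and therefore
\begin{equation}\label{Q}
(\mathcal TP_0)\sigma_3(\mathcal TP_0)^{-1}=\mathcal Q/R\qquad\text{for all }y .
\end{equation}

For large $z$, let $Y$ be the unimodular multiple of $I+\mathcal Q\sigma_3/R$ that tends to $I$. Then $Y\sigma_3Y^{-1}=\mathcal Q/R$, $Y|_{y=0}=P_0$ and $Y_{12}=iu/z+\ord(z^{-2})$. By \eqref{Q}, the matrix $Y^{-1}\mathcal TP_0$ is diagonal. Its logarithmic derivative in $y$ is $Y^{-1}\mathcal UY-Y^{-1}Y_y$, whose diagonal part is $-\frac{iz}2\sigma_3+\ord(z^{-1})$. Hence, for fixed $y$,
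\begin{equation}\label{TP}
\mathcal TP_0=Y\exp\big((-\tfrac i2yz+\ord(z^{-1}))\sigma_3\big),\qquad z\to\infty .
\end{equation}

{\it Step 3: variable jump.} Put
\[
\mathcal D=\mathcal D_0-\mathcal D_0^*,\qquad\mathcal D_0(z)=\frac{R(z)}{4\pi i}\int_\beta^{\pi-\beta}\frac{\ln\cc(e^{ip})}{e^{ip}-z}\,d\mu .
\]
Since $R_+(e^{ip})=2ie^{ip}\sqrt{\sin^2p-\vk^2}$, the Plemelj formula gives $\mathcal D_++\mathcal D_-=-\ln\cc$ on $B$. The function $\mathcal D$ is bounded at the endpoints. We have $\int d\mu=2K'$ and $\int\cos p\,d\mu=0$, so at infinity
\[
\mathcal D=\tfrac i2(yz-\gamma)+\ord(z^{-1}),\qquad y:=\frac1\pi\int_\beta^{\pi-\beta}\ln|\cc(e^{ip})|\,d\mu .
\]
With this $y$ we define
\[
P=e^{i(\gamma-\pi n)\sigma_3/2}\,\mathcal TP_0\,e^{\mathcal D\sigma_3}.
\]
Then (a) holds. By \eqref{quant} and Legendre's relation in \eqref{ell}, $y+(2n-1)K=\Theta$. A shift by $2nK$ multiplies $\cn$ and $\sn$ by $(-1)^n$ and leaves $\dn$ unchanged. So (b) follows from \eqref{TP}, Lemma \ref{Lg}(c), and \eqref{Q} at $z=0$.

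{\it Step 4: the uniform bound.} Let $\omega$ be the harmonic measure of $B$ in $\mathbb C_+\setminus B$. We claim that outside $U$
\begin{equation}\label{omega}
\omega\le\omega_0<1,\qquad|\Delta|\,\omega\le C,
\end{equation}
where $\omega_0$ is an absolute constant. In the $w$-plane, a point of $\partial U$ is joined to the nearer boundary line of the strip by a vertical segment of length $\hat p$. This segment stays at distance at least $\hat p/4$ from the band. Harnack's inequality for $1-\omega$ along the segment gives the first bound on $\partial U$, and the maximum principle extends it to the exterior of $U$. Next, the function $\ln|(z+i)/(z-i)|$ is at least $\ln(1/\vk')$ on $B$, so it majorises $\omega\ln(1/\vk')$. It is bounded outside $U$, and \eqref{cbound} gives the second bound.

Let $\mathcal B$ be the Blaschke product in $\mathbb C_+$ whose zeros are the two endpoints of $B$. Define
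\begin{align*}
S&=\max\big(\ln|P_{[1]}|+\tfrac\Delta2\omega,\ \ln|P_{[2]}|-\tfrac\Delta2\omega\big)+\tfrac14\ln|\mathcal B|&&\text{in }\mathbb C_+\setminus B,\\
S_1&=\max\big(\ln|\cc^{1/2}P_{[1]}|-\tfrac\Delta2(1-\omega),\ \ln|\cc^{-1/2}P_{[2]}|+\tfrac\Delta2(1-\omega)\big)+\tfrac14\ln|\mathcal B|&&\text{in }\ol U .
\end{align*}
The function $S$ is subharmonic and has a finite supremum $S_*$. It vanishes on $\mathbb R$, where $P$ is unitary. Hence $S\le S_*\omega$.

By (a), the vectors $\cc^{1/2}P_{[1]}$ and $\cc^{-1/2}P_{[2]}$ continue into each other, up to sign, across $B$. Since $\omega(1/\ol z)=\omega(z)$, the function $1-\omega$ continues across $B$ into $-(1-\omega)$. So the two entries of the maximum in $S_1$ continue into each other. As $S_1$ is bounded above near the endpoints, it is subharmonic in all of $U$.

By \eqref{cbound}, $|S-S_1|\le C$. The maximum principle for $S_1$ now gives $S\le\omega_0S_*+2C$ in $U$, and $S\le\omega_0S_*$ outside $U$. Therefore $S_*\le2C/(1-\omega_0)$. Outside $U$ we have $|\mathcal B|\ge c$, and (c) follows from \eqref{omega}.
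\end{proof}

\subsection{Hermite parametrix}
Put
\[
\varphi_n(s)=2n\int_1^s\sqrt{v^2-1}\,dv,\qquad\mathcal S(s)=\Big(\frac{s+1}{s-1}\Big)^{\sigma_1/4},\qquad I_n=[0,-i\pi n/2].
\]
The functions $e^{\varphi_n}$ and $\mathcal S$ are single-valued off $[-1,1]$, and $\mathcal S_+=\mathcal S_-(-i\sigma_1)$ on $(-1,1)$. By the Schwarz-Christoffel formula in the variable $s^2$, the function $\varphi_n$ maps the first quadrant conformally onto
\[
\Omega=\{\Im\varphi>0\}\cup\{\Re\varphi<0,\ \Im\varphi>-\pi n/2\},
\]
and it maps $[0,1]$ onto $I_n$. The following form of the Plancherel-Rotach asymptotics is proved in the Appendix.

\begin{lemma}\label{LH}
For each $n\ge1$ there is a unimodular matrix $\mathcal H_n(s)$, analytic off $\mathbb R$ and continuous up to it, such that
\[
\mathcal H_{n+}=\mathcal H_{n-}\mat1{-i/\lambda_n}01\quad\text{on }\mathbb R .
\]
The matrix $V=\mathcal S^{-1}\mathcal H_ne^{\varphi_n\sigma_3}$ satisfies $V(\ol s)=\ol{V(s)}$ and $V(-s)=\sigma_3V(s)\sigma_3$. There is an absolute constant $C$ such that, in the closed first quadrant,
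\[
\|V-I\|\le\frac{C}{D\sqrt{1+D/n}}\qquad\text{whenever }D:=\dist(\varphi_n(s),I_n)\ge C .
\]
\end{lemma}

\subsubsection*{The conformal map.}
Let $\varphi=\frac12\xi A(\vk)+ig$. By \eqref{dg}, the values of $\varpi$ in the convex set $\Pi$ lie in a quadrant. So for $w,w'\in\ol\Pi$,
\begin{equation}\label{bilip}
|\varphi(w)-\varphi(w')|\ge\frac{\xi}{2\sqrt2}\int_{[w',w]}|\varpi|\,|dw| .
\end{equation}
In particular $\varphi$ is univalent in $\Pi$. It maps $i(0,\beta)$ into $\mathbb R_+$. By \eqref{quant}, it maps $i[\beta,\pi/2]$ onto $I_n$, and the ray $p=\pi/2$ onto $-i\pi n/2+\mathbb R_-$. As $q$ grows, $\Re\varphi$ decreases and $\Im\varphi$ increases, so $\varphi(\Pi)\subset\Omega$.

Thus $s=\varphi_n^{-1}\circ\varphi$ maps $\Pi$ conformally into the first quadrant. By reflection in the unit circle and in the imaginary axis, it extends to a conformal map $s(z)$ of the whole upper half-plane. This map takes $B$ onto $[-1,1]$, and $\Im s$ has the sign of $|z|-1$. Off $B$ we have $e^{\varphi_n(s(z))}=e^{\varphi(z)}$.

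Let $w\in\partial U\cap\ol\Pi$. Its distance from $i[\beta,\pi-\beta]$ is at least $p/4$. Since $\varpi^2=\sinh(w-i\beta)\sinh(w+i\beta)$, we have $|\varpi|\ge cp$ within distance $p/8$ of $w$. So \eqref{bilip} gives $D\ge c\xi p^2\ge cL$. If $\vk>\frac12$, then $p\ge c$, and so $D/n\ge c/\vk'^2$. If $\vk\le\frac12$, then $\vk'\asymp1$. In both cases Lemma \ref{LH} and the symmetries of $V$ yield
\begin{equation}\label{Vest}
\|V(s(z))-I\|\le\frac{C\vk'}{\xi\hat p^2},\qquad z\in\partial U .
\end{equation}

\subsubsection*{Approximate solution.}
Define the symmetric matrix $M_{appr}$ to be $M_{glob}$ outside $U\cup U^*$, and in $U$ put
\[
M_{appr}=\mathcal G\,\mathcal H_n(s)\,(i\lambda_n\rr)^{-\sigma_3/2}e^{i\theta\sigma_3},\qquad\mathcal G=P\,(i\cc)^{\sigma_3/2}\mathcal S(s)^{-1}.
\]
Both $P(i\cc)^{\sigma_3/2}$ and $\mathcal S(s)$ have the jump $-i\sigma_1$ on $B$. So $\mathcal G$ has no jump, and its singularities at the endpoints, which are at most of square-root type, are removable. Hence $M_{appr}$ has exactly the jump of $\MM$ in $U$.

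On $\partial U$ the interior value of $M_{appr}$, multiplied by $M_{glob}^{-1}$, equals
\[
P\,(i\cc)^{\sigma_3/2}\,V\,(i\cc)^{-\sigma_3/2}P^{-1}=I+\ord\Big(\frac1{\xi\hat p^2}\Big).
\]
Here we used \eqref{Vest}, Lemma \ref{Lglob}(c), and the bound $|\cc|^{\pm1}\le C/\vk'$ from \eqref{cbound}. On $\partial U$ we have $\hat p\ge\beta/2$, and $\xi\vk^2\asymp L$. So this error is $\ord(1/L)$ in $L^\infty(\partial U)$ and $\ord(\vk/L)$ in $L^1(\partial U)$.

\subsection{Error analysis}\label{s34}
The matrix $M_{err}=\MM M_{appr}^{-1}$ is bounded and tends to $I$ as $z\to i\infty$. It is analytic off $\Sigma_{err}=\Sigma_1\cup\partial U\cup\partial U^*$. On $\Sigma_1$ its jump is $I+P\ww P^{-1}$. So its jump $I+\ww_{err}$ satisfies \eqref{small} on all of $\Sigma_{err}$, with a larger constant, and $\|\ww_{err}\|_{L^2}^2\le C\vk/L^2$.

The length of $\Sigma_{err}$ in any disc is at most a constant times the radius. By David's theorem \cite{David}, the Cauchy operators on such a contour are bounded in $L^2$, with a norm that depends only on this constant. Liouville's theorem gives
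\[
M_{err}(z)=I+\frac1{2\pi i}\int_{\Sigma_{err}}\frac{M_{err,-}(v)\,\ww_{err}(v)}{v-z}\,dv .
\]
For large $L$ it follows that $\|M_{err,-}-I\|_{L^2}\le C\|\ww_{err}\|_{L^2}$, and so $\|M_{err,-}\ww_{err}\|_{L^1}\le C\vk/L$. The contour avoids the disc $|z|<\frac12$, and its unbounded parts avoid a sector around $i\mathbb R$. Hence
\[
M_{err}(0)=I+\ord(\vk/L),\qquad\lim_{z\to i\infty}z(M_{err}-I)=\ord(\vk/L).
\]
Together with Lemma \ref{Lglob}(b), this proves the first claim of Proposition \ref{P} and the claim on the entry $(1,2)$.

For the entry $(1,1)$, write $M_{err}(0)=\left(\begin{smallmatrix}e_1&e_2\\-\ol{e_2}&\ol{e_1}\end{smallmatrix}\right)\in SU(2)$. Let $(N_g,\rho_g)$ be the row in Lemma \ref{Lglob}(b). The entry equals $(1-2|e_2|^2)N_g+2\Re(e_1\ol{e_2}\rho_g)$. Since $\rho_g=\ord(\vk)$, this is $N_g+\ord(\vk^2/L)$.

\subsection{The case $n=0$}\label{s35}
Here $\vk=1$, $g=\theta$ and $\xi\le L+\frac12\ln L+C$. Fix a small disc $U_0$ centred at $i$, with $\ol{U_0}\subset U$. On the unit circle $-2i\theta=\xi\sin p$, so the jump on $(\Sigma_0\cap U)\setminus U_0$ is $I+\ord(e^{-cL})$. Laplace's method gives, uniformly on $\partial U_0$,
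\[
\mathcal C(z):=\frac1{2\pi i}\int_{\Sigma_0\cap U}\frac{\rr e^{-2i\theta}(v)}{v-z}\,dv=\frac{2ie^{\Theta+i\gamma}}{z-i}+\ord(e^{\xi-L}\xi^{-3/2}),
\]
with $\Theta,\gamma$ from \eqref{phases0}. The error is $\ord(1/L)$. Put
\[
P=\mat{1+\frac{i\mathsf a}{z+i}}{\frac{i\mathsf b}{z-i}}{\frac{i\ol{\mathsf b}}{z+i}}{1-\frac{i\mathsf a}{z-i}},\qquad\mathsf a=-1-\tanh\Theta,\qquad\mathsf b=e^{i\gamma}\sech\Theta .
\]
This matrix is symmetric and bounded outside $U_0\cup U_0^*$. It satisfies $\operatorname{Res}_{z=i}P_{[2]}=2ie^{\Theta+i\gamma}P_{[1]}(i)$. Therefore
\[
M_{appr}=P\mat1{\mathcal C(z)-2ie^{\Theta+i\gamma}/(z-i)}01
\]
has no pole in $U_0$ and has the jump of $\MM$ there. Outside $U_0\cup U_0^*$ we take $M_{appr}=P$. The matrix $P$ has the values listed in Lemma \ref{Lglob}(b) with $\vk=1$, and the argument of Section \ref{s34} applies. Proposition \ref{P} is proved.\qed

\section{Asymptotic analysis. Near the light cone. Proofs of Theorems \ref{T1} and \ref{T2}}\label{s4}

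\subsection{Proof of Theorem \ref{T1}}
For large $k_0$ the function $a$ has no zeros in $|k|\ge k_0$, so Lemma \ref{LM} applies. We bring $M$ to the form required in Proposition \ref{P}.

\subsubsection*{Step 1: conjugation by $\delta$.}
We have $\delta\delta^*=1$ and $\delta(\infty)=1$. On the rays $\delta_+/\delta_-=1+|r|^2$. The Poisson formula gives $1\le|\delta|\le2$ in $\mathbb C_+$. By Assumption \ref{A1}, $\big|\ln|\rr|+L\big|\le C$ on $\ol U$ and on the upper unit semicircle.

The matrix $M\delta^{\sigma_3}$ has the jump $\left(\begin{smallmatrix}1&\rr e^{-2i\theta}\\0&1\end{smallmatrix}\right)$ on that semicircle. By Lemma \ref{Lg}(a), on the arcs $\hat p\le\beta/2$ we have $|\ww|=|\rr e^{-2ig}|\le Ce^{-cL}$. These arcs have length $\ord(\vk)$, so \eqref{small} holds on them. On the rays the jump is
\begin{equation}\label{fact}
\mat1{\varrho\,\delta_-^{-2}e^{-2i\theta}}01\mat10{\ol\varrho\,\delta_+^2e^{2i\theta}}1,\qquad\varrho=\frac r{1+|r|^2}=b\,\ol a .
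\end{equation}

\subsubsection*{Step 2: analytic approximation of $\ol\varrho$.}
Following \cite{DZ}, we approximate in the phase variable. Consider the ray $z\ge1$; the other ray is treated in the same way. The first moment of $\E_1$ is finite, so $d\varrho/dk$ is bounded. Put $C_1=\ol{C_+}$ if $m<2$, and $C_1=0$ otherwise. Then
\[
\ol{\varrho(k_0z)}=C_1(k_0z)^{-m}+\varrho_1(z),\qquad|\varrho_1|\le C(k_0z)^{-2},\qquad|\varrho_1'|\le Ck_0 .
\]
On $z\ge1$ we have $g'\asymp\xi d(z)$, where $d(z)=\vk+1-1/z$. So $\eta=g(z)$ maps $[1,\infty)$ bijectively onto $[0,\infty)$. Let $f(\eta)=\varrho_1(z(|\eta|))$ for $\eta\in\mathbb R$. Fix a Schwartz function $\psi$ with integral $1$ and with Fourier transform supported in $[-1,1]$. The function
\[
f_a(z)=C_1(k_0z)^{-m}+(f*\psi)(g(z))
\]
is analytic in the lens $0<p<\min(q,\pi/4)$, and there
\begin{equation}\label{fa}
|f_a|\le Ck_0^{-1}e^{\Im g}.
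\end{equation}

The functions $z(\eta)$ and $d(z(\eta))$ are at least $\vk$, and their derivatives are $\ord(1/(\xi\vk))=\ord(\vk)$. So a shift of $\eta$ by $v$ changes each of them by at most a factor $C(1+|v|)$. We estimate $f(\eta)-f(\eta-v)$ once by the size of $f$ and once by the size of $f'$, and integrate against $|\psi(v)|$. This gives
\[
|\ol\varrho-f_a|\le C\min\Big(\frac1{k_0^2z^2},\ \frac{k_0}{\xi d(z)}\Big),\qquad z\ge1 .
\]
On $[1,2]$ we bound the minimum by the geometric mean, and on $[2,\infty)$ we integrate it directly. Since $\xi^{-1/2}\le C\vk$,
\begin{equation}\label{rem}
\|\ol\varrho-f_a\|_{L^\infty}\le Ck_0^{-2},\qquad\|\ol\varrho-f_a\|_{L^1(dz)}\le C(k_0\xi)^{-1/2}\le C\vk k_0^{-1/2}.
\end{equation}

\subsubsection*{Step 3: lens opening.}
Define the symmetric matrix
\[
\MM=M\delta^{\sigma_3}\mat10{-f_a\delta^2e^{2i\theta}}1\quad\text{for }0<\hat p<\min(q,\pi/4),
\]
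and $\MM=M\delta^{\sigma_3}$ in the rest of $\mathbb C_+$. It is bounded. On the rays its jump is \eqref{fact} with $\ol\varrho$ replaced by $\ol\varrho-f_a$. On the boundaries $\hat p=\min(q,\pi/4)$ of the lenses, \eqref{fa} gives $|\ww|\le Ck_0^{-1}e^{-\Im g}$. Since $L\asymp\ln k_0$, condition \eqref{small} follows from \eqref{rem} and Lemma \ref{Lg}(b).

By Lemma \ref{LM}, $\E=-4ik_0\lim_{z\to i\infty}z\MM_{12}$ and $F=\MM(0)\sigma_3\MM(0)^{-1}$. Proposition \ref{P} now gives Theorem \ref{T1}.\qed

\subsection{Proof of Theorem \ref{T2}}
{\it Part I.} In this region $k_0=x/\xi\to\infty$ and $L\sim m\ln x$. By Lemma \ref{Lpar}, $\vk\ge c$, so $\ol U$ stays in a fixed compact subset of $\mathbb C_+$.

Since $\tau=\xi/(4k_0)<k_0^{-1/2}$, we may replace $\E_1$ by its restriction to $[0,k_0^{-1/2}]$. Its $L^1$ norm is then $\varepsilon\le Ck_0^{-m/2}$. By \eqref{Volt}, $\phi_2=1+\ord(\varepsilon^2)$. Hence $a$ has no zeros, and Assumption \ref{A2} gives
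\[
|r(k)|\le C\min\big(\varepsilon,(\Im k)^{-m}\big),\qquad r(k_0z)=\rr_0\,(-iz)^{-m}(1+o(1))\ \text{ on }\ol U .
\]
Take $\MM=M$ for $|z|<5\xi$ and $\MM=M^\infty$ for $|z|>5\xi$. For $T=0$ the matrix in Lemma \ref{Ltail} is $M^0=Ma^{-\sigma_3}$. So that lemma and Lemma \ref{Lg}(c) give $\ww=\ord(\varepsilon)$ on the real segments $1<|z|<5\xi$ and on the circle $|z|=5\xi$. Their total length is $\ord(L)$.

On the arcs $|z|=1$, $\hat p\le\beta/2$, we use Lemma \ref{Lg}(a). It gives $|re^{-2ig}|\le C\varepsilon$ for $\hat p\le1/L$, and $|re^{-2ig}|\le CL^me^{-cL}$ for $\hat p\ge1/L$. So Proposition \ref{P} applies with $\rr(z)=r(k_0z)$.

The factor $(-iz)^{-m}$ does not affect \eqref{phases} or \eqref{phases0}, because it has modulus one on $B$ and $\int(p-\frac\pi2)\sin p\,d\mu=0$. The factor $1+o(1)$ changes $\Theta$ and $\gamma$ by $o(1)$, because $\int d\mu=2K'$ is bounded. For $\rr=\rr_0$ we get $\gamma=\arg c_1$, because $\int\sin p\,d\mu=\pi$. Finally $\E_1(\tau)=\ord(\tau^{m-1})=o(k_0)$. This proves part I.

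{\it Part II.} Now $\hat\vk$ stays in a compact subset of $(0,1)$. Moreover $\vk-\hat\vk=\ord(1/\xi)$ and $\ln\lambda_n=\ord(1/\xi)$. By \eqref{phases},
\[
\frac\Theta K=\chi(\vk)-1+\ord(1/\xi),\qquad\chi(\vk)=\frac{\xi-\frac2\pi K'L}{K}.
\]
From \eqref{ell} we find $\chi'(\vk)=(L-\xi A(\vk))/(\vk\vk'K)^2\cdot\vk$, which is $\ord(1)$ between $\vk$ and $\hat\vk$. Hence $\chi(\vk)-\chi(\hat\vk)=\ord(1/\xi)$. The Jacobi functions are smooth in $(\Theta/K,\vk)$ and $4$-periodic in $\Theta/K$, so part II follows from part I.\qed

\section{Asymptotic analysis. Near the boundary. Proof of Theorem \ref{T3}}\label{s5}

Now $k_0\to0$, and $\tau=\xi/(4k_0)\to\infty$. By Assumption \ref{A3}, $b(0)=0$ and $|a(0)|=1$. So $|a|\asymp1$ for $|k|\le5k_0$, $\Im k\ge0$. Elsewhere $a$ may have zeros, and we avoid them by means of Lemma \ref{Ltail}, with
\[
T=\sqrt\tau,\qquad\varepsilon\le CT^{-4}=Ck_0^2\xi^{-2}.
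\]

\subsubsection*{Step 1: definition of $\MM$.}
The function $G$ is analytic off $[-k_0,k_0]$. It satisfies $GG^*=1$, $|G|\asymp1$ and $G(\infty)=1$. Let $\mathcal L$ be the curve $q=\hat p$, which joins $-1$ to $1$ outside $U$ and lies in $|z|<5$. In $\mathbb C_+$ put
\[
\MM=\begin{cases}M\,(aG)^{-\sigma_3}&\text{below }\mathcal L,\\ M^TG^{-\sigma_3}&\text{above }\mathcal L,\ |z|<5\xi,\\ M^\infty G^{-\sigma_3}&\text{for }|z|>5\xi,\end{cases}
\]
and extend it by symmetry. This matrix is bounded. It has no jump on $(-1,1)$, since $|a|^2G_+/G_-=1$ there.

On the upper unit semicircle its jump is $\left(\begin{smallmatrix}1&\rr e^{-2i\theta}\\0&1\end{smallmatrix}\right)$ with $\rr=abG^2$. We have $\big|\ln|\rr|+L\big|\le C$ on this semicircle and on $\ol U$. As in Section \ref{s4}, Lemma \ref{Lg}(a) gives \eqref{small} on the arcs $\hat p\le\beta/2$.

\subsubsection*{Step 2: the remaining jumps.}
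On the real segments $1<|z|<5\xi$ and on the circle $|z|=5\xi$, Lemmas \ref{Ltail} and \ref{Lg}(c) give $\ww=\ord(\varepsilon)$. The $L^1$ norm there is $\ord(\xi\varepsilon)=\ord(k_0^2\vk^2)$.

For the jump on $\mathcal L$ we use the factorisation
\[
X_0=\mat1r01a^{-\sigma_3}\mat10{-b_T^*/(a\tilde a)}1 .
\]
It shows that $|\ww|\le C|b_T^*|e^{-2\Im g}$ on $\mathcal L$. The Jost matrices of $\E_1$ and of $\E_1\mathbf 1_{[0,T]}$ at $k=0$ differ by a factor $I+\ord(\varepsilon)$, so $b_T(0)=\ord(\varepsilon)$. The Fourier representation of $b_T$ then gives
\[
|b_T^*(k)|\le C(|k|+\varepsilon)e^{2T\Im k},\qquad\Im k\ge0 .
\]
On $\mathcal L$ we have $2T\Im k\le C\sqrt{k_0\xi}\,\hat p$. By Lemmas \ref{Lg}(b) and \ref{Lpar}, $\Im g\ge c\xi\vk\hat p\ge c\sqrt\xi\,\hat p$. So $|\ww|\le Ck_0e^{-\Im g}$ on $\mathcal L$ for small $k_0$. Since $L\asymp\ln(1/k_0)$, condition \eqref{small} holds on all these contours.

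\subsubsection*{Step 3: reconstruction.}
By Lemmas \ref{LM} and \ref{Ltail}, $F=\MM(0)\sigma_3\MM(0)^{-1}$ and $\E-\E_1(\tau)=-4ik_0\lim z\MM_{12}$. Proposition \ref{P} gives Theorem \ref{T3}.\qed

\begin{proof}[Proof of Corollary \ref{C1}]
For fixed $x$ we have $\xi\sim2\sqrt{xt}$ and $L\sim\frac m2\ln t$. Lemma \ref{Lpar} gives $\vk^2\sim4L/(\pi\xi)\sim m\ln t/(\pi\sqrt{xt})$. We substitute this and $4k_0\sim2\sqrt{x/t}$ into Theorem \ref{T3}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{LH}}

{\it Step 1: construction.} Let $p_j(\zeta)=\ell_j\zeta^j+\dots$ be the orthonormal polynomials for the weight $e^{-\zeta^2}$, so that $\ell_j^2=2^j/(\sqrt\pi\,j!)$. Put $\zeta=\sqrt{2n}\,s$ and
\[
\psi_j=p_j(\zeta)e^{-\zeta^2/2},\qquad\chi_j=\frac{e^{\zeta^2/2}}{2\pi i}\int_{\mathbb R}\frac{p_j(v)e^{-v^2}}{v-\zeta}\,dv,\qquad
\mathcal H_n=\mat{\psi_n/d_1}{\chi_n/d_2}{\psi_{n-1}/d_1}{\chi_{n-1}/d_2},
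\]
where
\[
d_1=\ell_n\Big(\frac n{2e}\Big)^{n/2},\qquad d_2=\frac{i}{2\pi\ell_{n-1}}\Big(\frac n{2e}\Big)^{-n/2}.
\]
The jump follows from $\chi_{j+}-\chi_{j-}=\psi_j$ and $d_1/d_2=-i/\lambda_n$. The symmetries of $V$ follow from the reality and parity of $p_j$.

At infinity,
\[
e^{-\varphi_n}\sim e^{-\zeta^2/2}\zeta^n(2e/n)^{n/2},\qquad\chi_j\sim\frac{i}{2\pi\ell_j}\,\zeta^{-j-1}e^{\zeta^2/2}.
\]
So the first column of $V$ tends to $(1,0)^T$ as $s\to\infty$, and the second tends to $(0,1)^T$ as $s\to\infty$ non-tangentially in $\mathbb C_+$. The identities $p_n'=\sqrt{2n}\,p_{n-1}$ and $(p_{n-1}e^{-\zeta^2})'=-\sqrt{2n}\,p_ne^{-\zeta^2}$ give
\[
\frac{d\mathcal H_n}{ds}=2n\mat{-s}1{-1}s\mathcal H_n .
\]
In particular $\det\mathcal H_n=1$.

{\it Step 2: the equation for $V$.} We use the standard WKB argument with progressive paths, cf.\ \cite[Chapter 6]{Olver}. The matrix $\mathcal S$ diagonalises the system above. With $\varphi=\varphi_n(s)\in\ol\Omega$ as the independent variable,
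\[
V_\varphi=-[\sigma_3,V]+f\sigma_1V,\qquad f=\frac1{4n(s^2-1)^{3/2}} .
\]
In the closed first quadrant $|\varphi|\asymp n|s-1|^{3/2}|s+1|^{1/2}$ and $|s+1|\asymp(1+|\varphi|/n)^{1/2}$, with absolute constants. Hence
\[
|f|\le\frac C{|\varphi|\sqrt{1+|\varphi|/n}},\qquad|f_\varphi|\le\frac{C|f|}{|\varphi|}.
\]
For $|\varphi|\ge C$ substitute $V=(I+\frac12f\Lambda)\tilde V$. Since $[\sigma_3,\Lambda]=2\sigma_1$, we obtain
\[
\tilde V_\varphi=-[\sigma_3,\tilde V]+\mathcal K\tilde V,\qquad\|\mathcal K\|\le C(|f|^2+|f_\varphi|)\le\frac C{|\varphi|^2\sqrt{1+|\varphi|/n}} .
\]

{\it Step 3: integration.} Fix $\varphi_*\in\ol\Omega$ with $D=\dist(\varphi_*,I_n)\ge C$. For the first column we take a path from $\varphi_*$ that ends with a horizontal ray to the right. If $\Re\varphi_*<0$, the path first rises vertically to the height $\max(\Im\varphi_*,D)$. For the second column we take a path that ends with a horizontal ray to the left. If $\Re\varphi_*>0$, it first rises to the same height.

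Each path lies in $\ol\Omega\cap\{|\varphi|\ge D\}$ and has at most two straight pieces, so $\int|\varphi|^{-2}|d\varphi|\le2\pi/D$ along it. Also $\Re\varphi$ is monotone along each path. By the limits in Step 1,
\[
\tilde V_{[1]}(\varphi)=\binom10-\int_\varphi^{\infty}\diag\big(1,e^{2(\varphi-v)}\big)\,\mathcal K\tilde V_{[1]}\,dv,\qquad
\tilde V_{[2]}(\varphi)=\binom01-\int_\varphi^{\infty}\diag\big(e^{2(v-\varphi)},1\big)\,\mathcal K\tilde V_{[2]}\,dv,
\]
where each integral is taken along its own path. The exponentials have modulus at most one. Gronwall's inequality gives $\|\tilde V(\varphi_*)-I\|\le CD^{-1}(1+D/n)^{-1/2}$. The same bound holds for $|f(\varphi_*)|$, and therefore for $\|V(\varphi_*)-I\|$.\qed

\end{document}
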